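\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\def\ep{\varepsilon}\def\na{\nabla}\def\p{\partial}\def\pt{\partial_t}
\def\bn{\mathbf n}\def\il{|\!|\!|}\def\bS{\mathbb S}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cW{\mathcal W}

\title{Uniform regularity for the full Navier-Stokes system in domains with boundaries at arbitrary Mach, Reynolds and P\'eclet numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

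\begin{document}

\begin{abstract}
We consider the non-isentropic compressible Navier-Stokes system in a bounded or exterior domain, with the Navier-slip condition for the velocity and the Neumann condition for the temperature. For ill-prepared data with large temperature variation, we prove Lipschitz and conormal estimates on a time interval independent of the Mach number in $(0,1]$ and of the Reynolds and P\'eclet numbers in $[1,+\infty)$. No relation between the three numbers is needed. The previous result, due to Sun, required the ratio of the last two to approach one particular value, and the initial velocity to vanish on the boundary. As an application we justify, in exterior domains, the joint limit to the inhomogeneous incompressible Euler system at arbitrary relative rates.
\end{abstract}
\maketitle

\noindent\textbf{Keywords:} uniform regularity, low Mach number limit, vanishing dissipation, boundary layers

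\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded or exterior domain with smooth compact boundary. We study the scaled Navier-Stokes system for a heat conducting polytropic gas:
\begin{equation}\label{ns}
\begin{cases}
D\rho+\rho\div u=0,\\
\rho Du+\ep^{-2}\na p=\mu\div\cL u,\\
c_v\rho D\cT+p\div u=\kappa\Delta\cT+\ep^2\mu Q,
\end{cases}
\qquad D=\pt+u\cdot\na,\qquad p=\rho\cT .
\end{equation}
Here $\rho,u,\cT,p$ are the density, velocity, temperature and pressure, and
\[
\cL u=2\lambda_1\bS u+\lambda_2(\div u)\,\mathrm{Id},\qquad \bS u=\tfrac12(\na u+\na u^t),\qquad Q=\cL u:\bS u .
\]
The constants $c_v>0$, $\lambda_1>0$ and $\lambda_2>-2\lambda_1/3$ are fixed, and we put $c_p=c_v+1$, $\lambda=2\lambda_1+\lambda_2$. The parameters $\ep,\mu,\kappa\in(0,1]$ are the Mach number and the inverses of the Reynolds and P\'eclet numbers. The gas constant and the reference state are normalized to $1$, which only multiplies $\ep,\mu,\kappa$ by fixed constants. The boundary conditions are
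\begin{equation}\label{bc}
u\cdot\bn=0,\qquad \Pi(\bS u\,\bn)+au=0,\qquad \p_\bn\cT=0\qquad\text{on }\p\Omega,
\end{equation}
where $\bn$ is the outward unit normal, $\Pi$ is the tangential projection and $a\in\mathbb R$. They imply that on $\p\Omega$ the tangential part of $\omega=\curl u$ is a smooth matrix times $u$.

We write $p=1+\ep q$ and take $U=(q,u,\cT-1)$ as the unknown. Then \eqref{ns} reads
\begin{equation}\label{sys}
\begin{cases}
p^{-1}Dp-\cT^{-1}D\cT+\div u=0,\\
\ep\rho Du+\na q=\ep\mu\div\cL u,\\
c_p\rho D\cT-Dp=\kappa\Delta\cT+\ep^2\mu Q,
\end{cases}
\end{equation}
and it implies
\begin{equation}\label{pres}
c_vDp+c_pp\div u=\kappa\Delta\cT+\ep^2\mu Q .
\end{equation}

The limit $\ep\to0$ is singular because acoustic waves oscillate at frequency $1/\ep$. The limits $\mu,\kappa\to0$ are singular because of boundary layers. For strong solutions, the study of either limit starts from estimates which are uniform in the parameters.

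For isentropic fluids without boundaries such estimates go back to Klainerman and Majda \cite{KM}; see Ukai \cite{Uk} for the limit with ill-prepared data. The non-isentropic Euler system was treated by M\'etivier and Schochet \cite{MS}, and by Alazard \cite{Al05} in domains with boundaries. For \eqref{ns} without boundaries, Alazard \cite{Al06} obtained estimates uniform in the whole range of $(\ep,\mu,\kappa)$.

With the Navier condition, Masmoudi and Rousset \cite{MR} proved conormal estimates uniform in the viscosity for incompressible fluids. At $\ep=1$, Wang \cite{Wa} treated the full system under the restriction $\mu^4\lesssim\kappa$. For fixed viscosity, estimates uniform in $\ep$ were obtained by Masmoudi, Rousset and Sun \cite{MRS} for isentropic fluids and ill-prepared data. The full system with fixed $\mu,\kappa$ and well-prepared data is studied in \cite{JO}, and in \cite{GJJO} with the no-slip condition. See also \cite{MSWZ} for isentropic fluids with anisotropic viscosity.

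The closest work is that of Sun \cite{Sun}. He proved estimates for \eqref{ns}--\eqref{bc} which are uniform in all three parameters, provided that
\begin{equation}\label{sun}
|\mu-\iota\kappa|\lesssim\mu\kappa^{1/2},\qquad u|_{t=0}=0\ \text{ on }\p\Omega,\qquad \ep\le\ep_0,
\end{equation}
where $\iota$ is a specific constant. The first condition fixes the limit of $\mu/\kappa$. Our aim is to remove all three conditions, and so to reach with boundaries the range of parameters that is known without them.

\subsection{Conormal Sobolev spaces and notations}
Near $\p\Omega$ we use the coordinates $x=y-z\bn(y)$, $y\in\p\Omega$, $0\le z<z_0$, and we call this region the collar. Let $d$ be smooth, positive in $\Omega$, equal to $z$ in the collar and constant outside a bounded set. Put $N=\na d$ and $\p_N=N\cdot\na$, so that $\p_N=\p_z$ in the collar.

Let $X_1,\dots,X_J$ be vector fields on $\p\Omega$ which span its tangent planes. We fix fields $Z_1,\dots,Z_M$ which generate the smooth fields tangent to $\p\Omega$, are constant outside a bounded set, and reduce in the collar to $X_1,\dots,X_J,z\p_z$ or $0$. As in \cite{MRS,Sun} we add $Z_0=\ep\pt$. We write $Z^\alpha$ for any ordered product of $|\alpha|$ of these fields, $Z_0$ included. On a time interval $[0,T]$ we set
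\begin{gather*}
\|f\|_j=\sum_{|\alpha|\le j}\|Z^\alpha f\|_{L^2([0,T]\times\Omega)},\qquad \|f\|=\|f\|_0,\qquad
\|f(t)\|_{H^j_{co}}=\sum_{|\alpha|\le j}\|Z^\alpha f(t)\|_{L^2(\Omega)},\\
\il f(t)\il_j=\sum_{|\alpha|\le j}\|Z^\alpha f(t)\|_{L^2\cap L^\infty(\Omega)},\qquad
\il f\il_j=\sup_{0\le t\le T}\il f(t)\il_j,\qquad |f|_\p=\|f\|_{L^2([0,T]\times\p\Omega)} .
\end{gather*}

\subsection{Main results}
The solution is measured by
\begin{align*}
\cE_m(T)&=\|U\|_m+\|\na U\|_{m-1}+\|(\ep\sqrt\mu\,\na u,\sqrt\kappa\,\na\cT)\|_m,\\
\cA_k(T)&=\il(U,\na U,\na\div u)\il_k+\|(1/p,1/\cT)\|_{L^\infty([0,T]\times\Omega)} .
\end{align*}
We call the data \emph{admissible} if $U_0\in H^\infty(\Omega)=\bigcap_sH^s(\Omega)$, if $p_0$ and $\cT_0$ have positive lower bounds, and if all the time derivatives $\pt^jU(0)$, computed from \eqref{sys}, satisfy \eqref{bc}. Their size is
\[
Y_m=\il(U,\na U,\na\div u,\sqrt\kappa\,\na^2\cT)(0)\il_m+\|(1/p_0,1/\cT_0)\|_{L^\infty}.
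\]

\begin{thm}[Uniform estimates]\label{thm1}
There is an absolute integer $\ell$ with the following property. Let $m\ge2\ell+8$, $k=m-\ell$ and $Y>0$. There exist $T_0>0$ and $C$, depending only on $Y,m,\Omega,c_v,\lambda_1,\lambda_2,a$, such that for every
\[
(\ep,\mu,\kappa)\in(0,1]^3
\]
and all admissible data with $Y_m\le Y$, the problem \eqref{ns}--\eqref{bc} has a unique smooth solution on $[0,T_0]$, and
\begin{gather}
\cE_m(T_0)+\cA_k(T_0)\le C,\label{main}\\
\il(\pt\cT,\ \na\pt\cT,\ \sqrt\kappa\,\na^2\cT,\ \sqrt{\ep\mu}\,\na^2u)\il_{k-2}\le C.\label{main2}
\end{gather}
\end{thm}

\begin{rmk}\rm
The data may depend on all the parameters, and $\div u_0$, $\na q_0$, $\cT_0-1$ need not be small. The quantity $Y_m$ is bounded, uniformly in $(\ep,\mu,\kappa)$, on any family which is bounded in $H^{2m+4}$ and has $p_0,\cT_0$ bounded below. Data which coincide near $\p\Omega$ with a steady solution are admissible for all parameters. The steady solution may be the rest state or, in a centered ball with $a=0$, the rotation $u=e_3\times x$, $\cT=1$, $p=e^{\ep^2(x_1^2+x_2^2)/2}$, which does not vanish on the boundary.
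\end{rmk}

\begin{rmk}\rm
Theorem \ref{thm1} needs none of the conditions \eqref{sun}. At $\ep=1$ it also removes the restriction $\mu^4\lesssim\kappa$ of \cite{Wa}, for the Neumann condition. The price is regularity. The theorem of \cite{Sun} holds for $m\ge7$, with finitely many compatibility conditions, and bounds the highest derivatives in $L^\infty$ in time. We work with smooth data, do not optimize $\ell$, and bound the last $\ell$ conormal derivatives of $\na U$ only in $L^2$ in time.
\end{rmk}

In \cite{Sun} the joint low Mach number and inviscid limit is obtained only for temperature variations of size $\ep$, and with $\mu=\iota\kappa=\ep^s$, $0<s<10/3$. Both restrictions can now be dropped.

\begin{thm}[Joint limit]\label{thm2}
Let $\Omega$ be an exterior domain. Consider a sequence of solutions given by Theorem \ref{thm1}, with a fixed $Y$, along which $(\ep,\mu,\kappa)\to(0,\mu_0,0)$, $\mu_0\in[0,1]$. Assume that $u^\ep_0\rightharpoonup u_0$ in $L^2$ and that $\cT_0^\ep\to\cT_0$ uniformly, where $\cT_0=1$ outside a bounded set. Then, along a subsequence, $\rho^\ep\to\bar\rho$ uniformly and $(q^\ep,u^\ep)\to(0,v)$ in $L^2_{loc}([0,T_0]\times\overline\Omega)$. The limit satisfies $v\in L^\infty_t(H^1\cap W^{1,\infty})$,
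\[
\pt\bar\rho+v\cdot\na\bar\rho=0,\qquad\bar\rho|_{t=0}=1/\cT_0,\qquad\div v=0,\qquad v\cdot\bn|_{\p\Omega}=0,
\]
and, for every divergence free $\varphi\in C_c^\infty([0,T_0)\times\overline\Omega)$ tangent to $\p\Omega$,
\[
\iint\bar\rho v\cdot(\pt\varphi+v\cdot\na\varphi)+\int\frac{u_0\cdot\varphi(0)}{\cT_0}
=2\lambda_1\mu_0\Big(\iint\bS v:\bS\varphi+a\iint_{\p\Omega}v\cdot\varphi\Big).
\]
For $\mu_0=0$ this is the inhomogeneous incompressible Euler system.
\end{thm}

Theorem \ref{thm1} rests on the following a priori estimate.

\begin{prop}\label{apriori}
Let $\ell,m,k$ be as in Theorem \ref{thm1}. There are functions $C_1(Y)$, $C_2(Y,A)$ and $T_*(Y,A,E)\in(0,1]$, independent of $(\ep,\mu,\kappa)\in(0,1]^3$, such that every solution $U\in C^\infty([0,T];H^\infty)$ with
\begin{equation}\label{hyp}
Y_m\le Y,\qquad\cA_k(T)\le A,\qquad\cE_m(T)\le E,\qquad T\le T_*(Y,A,E)
\end{equation}
satisfies $\cA_k(T)\le C_1(Y)$ and $\cE_m(T)\le C_2(Y,A)$.
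\end{prop}

\subsection{Difficulties and strategies}
The vorticity equation contains the source $\na\cT\times Du$, which has size $1/\ep$. Passing to $\curl(\rho u)$ removes it but creates a term $\mu u\,\p_z^3\cT$, of size $\mu/\kappa$ in the thermal layer. The first condition in \eqref{sun} makes this term cancel at leading order against a similar one due to heat conduction. We use no such cancellation.

\subsubsection{The highest order}
We keep the singular source and write it as a material derivative. The operator $(\rho D-\nu\Delta)^{-1}D$ is bounded on $L^2_{t,x}$ uniformly in $\nu$, by transposition of the maximal regularity estimate. Applied to the heat equation, this splits $\na\cT$ into a part with bounded material derivative and a part of size $\ep$. Applied to the vorticity equation, it then handles both the singular source and the boundary data. The two diffusions are never compared.

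\subsubsection{The Lipschitz norm}
That operator is not bounded on $L^\infty$. Following \cite{MR,MRS,Sun}, we freeze the coefficients at $z=0$. Instead of using a Green function for each unknown, we take the sine transform in $z$ of the whole coupled system for $\omega$, $\p_zp$ and $\p_z\cT$. It becomes a system of relaxation equations with the three unrelated rates $\mu\xi^2$, $\kappa\xi^2$ and $(\ep^2\mu)^{-1}$. Its sup norm is controlled independently of these rates because $c_p>1$.

\subsection{Sketch of the uniform estimates}\

\textbf{Step 1} (Sections \ref{s:pre}--\ref{s:time}). We estimate $(\ep q,\ep u,\cT)$, and then the time derivatives of $(q,u)$, by the energy method. The symmetric structure and the velocity $u-\kappa\na\cT/c_p$ come from \cite{Al06}; see also \cite{Sun,GJJO}. For the time derivatives we use a good unknown in the sense of Alinhac \cite{Ali}.

\textbf{Step 2} (Sections \ref{s:temp}--\ref{s:vort}). We estimate $\na\cT$ and $\omega$ by transposition.

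\textbf{Step 3} (Section \ref{s:comp}). We recover $\na q$ and $\div u$ from time derivatives by induction, as in \cite{MS,Al05,MRS}, with the effective pressure used in \cite{Sun}. This bounds $\cE_m$.

\textbf{Step 4} (Sections \ref{s:mid}--\ref{s:inf}). We obtain $L^\infty_tL^2$ and then $L^\infty_{t,x}$ estimates. This bounds $\cA_k$.

\smallskip
\textbf{Organization of the paper.} After these steps, the two theorems are proved in Sections \ref{s:thm1} and \ref{s:thm2}. The technical tools are collected in the appendix.

\smallskip
\textbf{Further notations.} In Sections \ref{s:pre}--\ref{s:inf} and in the appendix we assume \eqref{hyp}.
\begin{itemize}
\item Constants $C_0$ depend on $Y$, constants $C_A$ on $(Y,A)$, and constants $C_E$ on $(Y,A,E)$. None depends on $\ep,\mu,\kappa,T$. Constants $C$ and those in $\lesssim$ do not depend on $Y,A,E$ either.
\item $o(1)$ is a quantity bounded by a function of $(T,Y,A,E)$ which tends to $0$ with $T$. We decrease $T_*$ finitely many times, so that each $o(1)$ that we meet is as small as needed.
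\item $c$ is a smooth, possibly matrix valued, function of $x$, constant outside a bounded set. We write $cZ^{\le j}f$ for a finite sum of terms $cZ^\beta f$ with $|\beta|\le j$, and similarly $c\na^{\le j}f$ and $cX^{\le j}f$.
\end{itemize}

\section{Preliminary bounds}\label{s:pre}

\begin{lem}\label{derived}
Set
\begin{align*}
\cW_1&=(U,\na U,Dp,\ep Du,D\cT,\pt\cT,\ep\mu\na^2u,\kappa\na^2\cT),\\
\cW_2&=(\na\div u,\na Dp,\na D\cT,\na\pt\cT,\kappa\na^3\cT).
\end{align*}
Then $p^{\pm1},\cT^{\pm1}\le C_0$ and
\begin{gather}
\il\cW_1\il_{k-1}+\il\cW_2\il_{k-2}\le C_A,\qquad \il\cW_1(0)\il_{m-1}+\il\cW_2(0)\il_{m-2}\le C_0,\label{low}\\
\|\cW_1\|_{m-1}\le C_E,\qquad \|U\|_{m-1}+\|\cW_1\|_{m-2}=o(1).\label{high}
\end{gather}
\end{lem}

\begin{proof}
We have $Dp=Z_0q+\ep u\cdot\na q$ and $\ep Du=Z_0u+\ep u\cdot\na u$. The three equations \eqref{sys} give in turn $D\cT$ (hence $\pt\cT$), $\ep\mu\div\cL u$ and $\kappa\Delta\cT$. The other second derivatives follow from \eqref{second}. For $\cW_2$ we take the gradient of these relations and write $u\cdot\na$ in terms of the $Z_i$, by Lemma \ref{calc}(ii). This gives \eqref{low}. The bounds on $p,\cT$ follow from $|\pt(p,\cT)|\le C_A$.

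Since $k-2\ge m/2+2$, in a product of order at most $m$ all the factors except the most differentiated one are bounded by \eqref{low}. The same relations therefore give $\|\cW_1\|_{m-1}\le C_E$. The last claim is Lemma \ref{interp}(i).
\end{proof}

This product rule and the commutator estimate \eqref{com} will be used constantly.

\section{$\ep$-dependent highest order estimates}\label{s:eps}

\begin{lem}\label{energy}
Let $V=(\pi,w,\tau)$ be a smooth solution of
\begin{equation}\label{lin}
\begin{cases}
p^{-1}D\pi-\cT^{-1}D\tau+\ep^{-1}\div w=F_1,\\
\rho Dw+\ep^{-1}\na\pi-\mu\div\cL w=F_2,\\
c_p\rho D\tau-D\pi-\kappa\Delta(\tau-G)=F_3,
\end{cases}
\end{equation}
with $w\cdot\bn=0$, $\Pi(\bS w\,\bn)+aw=g$ and $\p_\bn(\tau-G)=0$ on $\p\Omega$. Then
\[
\|V\|_{L^\infty_tL^2}+\sqrt\mu\|\na w\|+\sqrt\kappa\|\na\tau\|\le C_0\big(\|V(0)\|_{L^2}+\sqrt T\|F\|+\sqrt\kappa\|\na G\|+T^{1/4}\mu^{3/4}|g|_\p\big).
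\]
\end{lem}

\begin{proof}
Multiply the equations by $\pi$, $w$ and $\tau/\cT$, and integrate. The terms in $1/\ep$ cancel. Up to errors bounded by $C_A|V|^2$, the terms containing $D$ give the time derivative of $\frac12\int(e+\rho|w|^2)$, where
\begin{equation}\label{e}
e=p\Big(\frac\pi p-\frac\tau\cT\Big)^2+c_vp\,\frac{\tau^2}{\cT^2}\ \ge\ \frac{\pi^2+\tau^2}{C_0}.
\end{equation}
The heat term is $\kappa\int\na(\tau-G)\cdot\na(\tau/\cT)$, and $|\na\cT|\le A$. The viscous term is
\[
\mu\int\cL w:\bS w+2\lambda_1\mu\int_{\p\Omega}(aw-g)\cdot w .
\]
By the Korn and trace inequalities, the part without $g$ controls $\mu\|\na w\|^2$ up to $C\|w\|^2$. Finally,
\[
\mu^{1/4}|w|_\p\lesssim T^{1/4}\big(\|w\|_{L_t^\infty L^2}+\sqrt\mu\|\na w\|\big).
\]
We conclude by Young's inequality, taking $C_AT$ small.
\end{proof}

\begin{prop}\label{p:eps}
We have
\[
\sup_t\|(\ep q,\ep u,\cT-1)(t)\|_{H^m_{co}}+\|(\ep\sqrt\mu\,\na u,\sqrt\kappa\,\na\cT)\|_m\le C_0 .
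\]
In particular $\|(\ep q,\ep u,\cT-1)\|_m=o(1)$.
\end{prop}

\begin{proof}
For $|\alpha|\le m$ put
\begin{equation}\label{ualpha}
u^\alpha=Z^\alpha u+N\,[Z^\alpha,N\cdot]u=Z^\alpha u+cZ^{\le|\alpha|-1}u .
\end{equation}
On $\p\Omega$ we have $u^\alpha\cdot N=Z^\alpha(u\cdot N)=0$. The vector $V=(\ep Z^\alpha q,\ep u^\alpha,Z^\alpha(\cT-1))$ solves \eqref{lin} with $G=0$ and
\begin{align*}
F_1&=-[Z^\alpha,p^{-1}D](p-1)+[Z^\alpha,\cT^{-1}D](\cT-1)+\div u^\alpha-Z^\alpha\div u,\\
F_2&=-\ep[Z^\alpha,\rho D]u+\ep\rho D(u^\alpha-Z^\alpha u)-[Z^\alpha,\na]q+\ep\mu(Z^\alpha\div\cL u-\div\cL u^\alpha),\\
F_3&=-c_p[Z^\alpha,\rho D](\cT-1)+\ep[Z^\alpha,D]q+\kappa[Z^\alpha,\Delta]\cT+\ep^2\mu Z^\alpha Q .
\end{align*}
Each factor here is a derivative of order at most $m$ of $U$ or $\ep\mu\na u$, or of order at most $m-1$ of $\cW_1$, apart from the commutators $[Z^\alpha,D]U$, which are covered by \eqref{com}. Hence $\|F\|\le C_E$.

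The boundary datum is $g=\ep cZ^{\le m-1}\na^{\le1}u$. The trace inequality gives
\[
\mu^{3/2}|g|_\p^2\lesssim\|\ep\sqrt\mu\,\na^{\le1}u\|_{m-1}\,\|\ep\mu\na^{\le2}u\|_{m-1}\le C_E .
\]
We apply Lemma \ref{energy}, and recover $Z^\alpha u$ from $u^\alpha$ by induction on $|\alpha|$.
\end{proof}

\section{Uniform estimates for the time derivatives}\label{s:time}

\begin{prop}\label{p:time}
We have $\|Z_0^j(q,u)\|_{L^\infty_tL^2}\le C_0$ for $0\le j\le m-1$, and $\|Z_0^m(q,u)\|_{L^\infty_tL^2}\le C_E$.
\end{prop}

\begin{proof}
The field $w=u-\kappa\na\cT/c_p$ is tangent to $\p\Omega$ and is bounded by $C_A$ in $L^\infty_tH^1$. By \eqref{pres},
\[
\frac{c_v}{c_p}Dq+\frac{\div w}\ep=-q\div u+\frac{\ep\mu}{c_p}Q,\qquad
\rho Dw+\frac{\na q}\ep=\mu\div\cL u-\frac\kappa{c_p}\rho D\na\cT .
\]
Multiply by $(q,w)$ and integrate the viscous term by parts. By \eqref{low}, $\frac d{dt}\int(\frac{c_v}{c_p}q^2+\rho|w|^2)\le C_A$. Also $\|\na\cT(t)\|_{L^2}\le C_0+C_AT$. This settles the case with no time derivative.

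Now let $0\le j\le m-1$ and apply $Z_0^j\pt=\ep^{-1}Z_0^{j+1}$ to \eqref{sys}. For $f\in\{p,\ep u,\cT\}$ and $b\in\{1,\rho,1/p,1/\cT\}$,
\begin{multline*}
Z_0^j\pt(bDf)=bDZ_0^j\pt f+\frac b\ep Z_0^{j+1}u\cdot\na f\\
+b\sum_{i=1}^j\binom{j+1}iZ_0^iu\cdot\na Z_0^{j-i}\pt f+\sum_{i=0}^j\binom{j+1}{i+1}Z_0^i\pt b\;Z_0^{j-i}Df .
\end{multline*}
The quantities $\pt f$, $\pt b$ and $Df$ are bounded by $C_E$ in $\|\cdot\|_{m-1}$, and $Z_0^iu$ is tangent to $\p\Omega$. By Lemma \ref{calc}(ii), both sums are bounded by $C_E$ in $\|\cdot\|$. So is the second term when $f=p$ or $f=\ep u$.

For $f=\cT$ we put $G=Z_0^ju\cdot\na\cT$ and write
\[
\ep^{-1}Z_0^{j+1}u\cdot\na\cT=DG-Z_0^ju\cdot\na\pt\cT-u\cdot\na G .
\]
Using Lemma \ref{calc}(ii) for the term $Z_0^ju\cdot\na(\na\cT)$, we find $\|\na G\|\le C_A\|(u,\na u)\|_j$. Thus the last two terms are bounded by $C_E$. Also $\|\ep\mu Z_0^{j+1}Q\|\le C_E$. It follows that
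\[
V=(Z_0^{j+1}q,\ Z_0^{j+1}u,\ Z_0^j\pt\cT+G)
\]
solves \eqref{lin} with $g=0$ and $\|F\|\le C_E$. Lemma \ref{energy} gives
\[
\|Z_0^{j+1}(q,u)\|_{L^\infty_tL^2}\le C_0+C_A\|(u,\na u)\|_j .
\]
By \eqref{high}, the last term is $o(1)$ if $j\le m-2$.
\end{proof}

\section{Uniform estimates for the temperature}\label{s:temp}

Let $B$ be one of the vector fields $N,Z_1,\dots,Z_M$, and put $\p_B=B\cdot\na$. These fields span $\mathbb R^3$ at every point of $\overline\Omega$. We write $\cP_\nu=\rho D-\nu\Delta$.

\begin{prop}\label{p:temp}
We have $\|\cW_2\|_{m-2}\le C_E$. Moreover, the following hold for $|\alpha|\le m-1$.
\begin{enumerate}
\item[(i)] For $b\in\{1,\rho,1/p,1/\cT\}$, we have $\|[Z^\alpha\p_B,bD](p,\cT)\|+\kappa\|[Z^\alpha\p_B,\Delta]\cT\|\le C_E$.
\item[(ii)] One can write $Z^\alpha\na\cT=f_1+\ep f_2$, with
\[
\|f_1\|_{L^\infty_tL^2}+\|Df_1\|\le C_E,\qquad\|f_2\|\le C_A(1+\|\na q\|_{m-1}).
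\]
\item[(iii)] $\|Z^\alpha\div u\|\le C_A(1+\|Z_0Z^\alpha q\|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $S_j=\|\cW_2\|_j$ and $S_{-1}=0$. Since $[\p_B,D]=(\p_Bu-u\cdot\na B)\cdot\na$, estimate \eqref{com} gives $\|[Z^\alpha\p_B,D](p,\cT)\|\le C_E$. The terms of $[Z^\alpha\p_B,b]D(p,\cT)$ and of $\kappa[Z^\alpha\p_B,\Delta]\cT$ involve at most $|\alpha|$ derivatives of $\cW_1$ and at most $|\alpha|-1$ derivatives of $\cW_2$. So the left side of (i) is at most $C_E+C_AS_{|\alpha|-1}$.

The function $f=Z^\alpha\p_B\cT$ satisfies the homogeneous Dirichlet condition if $B=N$, and the homogeneous Neumann condition otherwise. With $\nu=\kappa/c_p$, the third equation of \eqref{sys} gives
\begin{equation}\label{heat}
c_p\cP_\nu f=\ep D(Z^\alpha\p_Bq)+F,\qquad\|F\|\le C_E+C_AS_{|\alpha|-1}.
\end{equation}
Here we also used $\|\ep^2\mu\na Q\|_{m-1}\le C_E$.

If $|\alpha|\le m-2$, the first term on the right of \eqref{heat} is bounded by $C_E$. Lemma \ref{parab}(i) then bounds $Df$ and $\kappa\na^2f$ by $C_E+C_AS_{|\alpha|-1}$. This controls $\na D\cT$ and $\kappa\na^3\cT$ at order $|\alpha|$. We have directly $\|\na Dp\|_{m-2}\le C_E$, and $\na\div u$, $\na\pt\cT$ are expressed through these quantities as in Lemma \ref{derived}. Therefore $S_j\le C_E+C_AS_{j-1}$ for $j\le m-2$. This proves $S_{m-2}\le C_E$ and (i).

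For (ii), let $f_1$ solve $c_p\cP_\nu f_1=F$, with the same initial and boundary conditions as $f$. Lemma \ref{parab}(i) gives the bounds on $f_1$. The function $f_2=(f-f_1)/\ep$ solves $c_p\cP_\nu f_2=D(Z^\alpha\p_Bq)$ with zero data, so Lemma \ref{parab}(ii) gives the bound on $f_2$. Finally $Z^\alpha\na\cT$ is a combination of the $Z^{\le|\alpha|}\p_B\cT$ with coefficients $c$.

For (iii), take $f=Z^\alpha(\cT-1)$, which satisfies the Neumann condition and
\[
c_p\cP_\nu f=Z^\alpha Dp-c_p[Z^\alpha,\rho D](\cT-1)+\kappa[Z^\alpha,\Delta]\cT+\ep^2\mu Z^\alpha Q .
\]
The two commutators are $o(1)$ by \eqref{high} and \eqref{com}. The last term is bounded by $C_A$, by Proposition \ref{p:eps}. For the same reasons,
\[
Z^\alpha Dp=Z_0Z^\alpha q+\ep u\cdot\na Z^\alpha q+\ep[Z^\alpha,D]q=Z_0Z^\alpha q+o(1).
\]
Lemma \ref{parab}(i) gives $\|Df\|\le C_A(1+\|Z_0Z^\alpha q\|)$. We conclude with $\div u=\cT^{-1}D\cT-p^{-1}Dp$, in which the commutators with $Z^\alpha$ are again $o(1)$.
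\end{proof}

\section{Uniform estimates for the vorticity}\label{s:vort}

\begin{prop}\label{p:vort}
We have $\|\omega\|_{m-1}=o(1)$.
\end{prop}

\begin{proof}
\emph{The equation.} With $\nu=\lambda_1\mu$, the curl of the momentum equation is
\[
\cP_\nu\omega=-\na\rho\times Du+\rho(\omega\cdot\na u-\omega\div u),\qquad\na\rho=\cT^{-1}(\ep\na q-\rho\na\cT).
\]
Fix $B$ as in Section \ref{s:temp}, and put $\omega_B=B\cdot\omega$ and $v=\rho\cT^{-1}u\times B$. Since $\ep Du$ is a component of $\cW_1$,
\[
\cP_\nu\omega_B=\na\cT\cdot Dv+F_0+\nu c\na^{\le1}\omega,\qquad\|F_0\|_{m-1}\le C_E .
\]
Let $|\alpha|\le m-1$ and $f=Z^\alpha\omega_B$. We claim that
\begin{equation}\label{vort}
\cP_\nu f=DG+F+\nu L,\qquad\|G\|=o(1),\qquad\|F\|+\|G(0)\|_{L^2}\le C_E,
\end{equation}
where
\[
L=c\na^{\le2}Z^{\le|\alpha|-1}\omega_B+c\na^{\le1}Z^{\le|\alpha|}\omega .
\]

By \eqref{com}, the commutators of $D$ with conormal derivatives can be put into $F$. What remains of $[Z^\alpha,\rho D]\omega_B$ is a sum of terms
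\[
Z^\beta\rho\,DZ^\gamma\omega_B=D(Z^\beta\rho\,Z^\gamma\omega_B)-DZ^\beta\rho\,Z^\gamma\omega_B,\qquad|\beta|\ge1,\quad|\beta|+|\gamma|=|\alpha|.
\]
The product $Z^\beta\rho\,Z^\gamma\omega_B$ is $o(1)$ by \eqref{high}, and the last term is bounded by $C_E$ because $D\rho=-\rho\div u$.

What remains of $Z^\alpha(\na\cT\cdot Dv)$ is a sum of terms $Z^\beta\na\cT\cdot DZ^\gamma v$. If $|\beta|\le m-2$, such a term equals
\[
D(Z^\beta\na\cT\cdot Z^\gamma v)-DZ^\beta\na\cT\cdot Z^\gamma v .
\]
The first product is $o(1)$ by \eqref{high}. The second is bounded by $C_E$, because $\|\cW_2\|_{m-2}\le C_E$. If $|\beta|=m-1$, then $|\gamma|=0$, and Proposition \ref{p:temp}(ii) gives
\[
Z^\beta\na\cT\cdot Dv=D(f_1\cdot v)-Df_1\cdot v+f_2\cdot\ep Dv .
\]
Here $\|f_1\cdot v\|\le\sqrt TC_E$, and $v$, $\ep Dv$ are bounded. This proves \eqref{vort}.

\emph{The boundary values.} On $\p\Omega$ we have $\Pi\omega=cu$ and $N\cdot\omega=(N\times\na)\cdot u$. Since $\div\omega=0$, the function $-\p_N(N\cdot\omega)$ equals there the surface divergence of $\Pi\omega$, plus $c\,N\cdot\omega$. Hence, on $\p\Omega$ and for every $\beta$,
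\begin{equation}\label{trace}
\begin{gathered}
Z^\beta\omega=cX^{\le1}Z^{\le|\beta|}u,\qquad\p_NZ^\beta\omega_N=cX^{\le1}Z^{\le|\beta|}u,\\
Z^\beta\omega_B=cZ^{\le|\beta|}u\quad\text{if }B\ne N .
\end{gathered}
\end{equation}

\emph{Transposition.} Let $h\in L^2([0,T]\times\Omega)$ with $\|h\|=1$. Let $\phi$ be the dual solution of Lemma \ref{parab}(ii), with the Neumann condition if $B=N$ and the Dirichlet condition otherwise. By \eqref{dual} and \eqref{vort},
\[
\iint fh=\nu\iint L\phi+\nu\iint_{\p\Omega}(\phi\,\p_\bn f-f\p_\bn\phi)+o(1).
\]
In $\iint L\phi$ we move the derivatives $\na$ onto $\phi$. By \eqref{phi} and \eqref{high}, the volume terms are bounded by
\[
C\nu\|\omega\|_{m-2}\|\na^{\le2}\phi\|+C\nu\|\omega\|_{m-1}\|\na^{\le1}\phi\|=o(1).
\]
If $B\ne N$, then $\phi=0$ on $\p\Omega$, and the boundary integrands are of the form $\nu cZ^{\le|\alpha|}\omega_B\,\na\phi$. If $B=N$, then $\p_\bn\phi=0$, and they are of the forms
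\[
\nu c\,\phi\,\p_NZ^{\le|\alpha|}\omega_N,\qquad\nu c\,\phi\,Z^{\le|\alpha|}\omega,\qquad\nu c\,\na\phi\,Z^{\le|\alpha|-1}\omega_N .
\]
We use \eqref{trace} and, in the first two of these forms, integrate by parts once along $\p\Omega$. In all cases the boundary terms are bounded by
\[
C\nu\,|Z^{\le m-1}u|_\p\,|\na^{\le1}\phi|_\p\le C_ET^{1/4}.
\]
Taking the supremum over $h$ gives $\|f\|=o(1)$.
\end{proof}

\section{Uniform estimates for the compressible part}\label{s:comp}

The effective pressure $\tilde q=q-\ep\mu\lambda\div u$ satisfies
\begin{equation}\label{eff}
\na\tilde q=-\ep\rho Du-\ep\mu\lambda_1\curl\omega .
\end{equation}

\begin{prop}\label{p:top}
We have $\cE_m(T)\le C_A$.
\end{prop}

\begin{proof}
Let $|\alpha|\le m-1$. Since $\Pi\omega=cu$ on $\p\Omega$, we can write
\[
Z^\alpha\omega=\psi+cZ^{\le|\alpha|}u+cZ^{\le|\alpha|-1}\omega,\qquad\psi\times\bn=0\ \text{ on }\p\Omega .
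\]
Apply $Z^\alpha$ to \eqref{eff}. By \eqref{com}, \eqref{high} and Proposition \ref{p:eps},
\[
\na Z^\alpha\tilde q=-\rho Z_0Z^\alpha u-\ep\mu\lambda_1\curl\psi+R,\qquad\|R\|\le C_0 .
\]
As $\curl\psi$ is orthogonal to gradients, we get
\begin{equation}\label{qt}
\|\na Z^\alpha\tilde q\|\le C_0(1+\|Z_0Z^\alpha u\|).
\end{equation}
Since $\ep\mu\|\div u\|_m\le C_0$, the same bound holds for $\|Z_iZ^\alpha q\|$, $i\ge1$. By \eqref{divcurl} and Propositions \ref{p:temp}(iii) and \ref{p:vort},
\begin{equation}\label{gu}
\|\na Z^\alpha u\|\le C_A(1+\|Z_0Z^\alpha q\|).
\end{equation}
Let $M_j$ be the sum of the norms $\|Z^\beta(q,u)\|$ over the products of length $m$ which contain $Z_0$ exactly $j$ times. We have shown that $M_j\le C_A(1+M_{j+1})$ for $j<m$. By Proposition \ref{p:time}, $M_m\le\sqrt TC_E$. Hence, using \eqref{qt} and \eqref{gu} again,
\[
\|(q,u)\|_m+\|\na(\tilde q,u)\|_{m-1}\le C_A .
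\]

We turn to $\p_Nq$. Put $\pi=Z^\alpha\p_Np$, $\tau=Z^\alpha\p_N\cT$ and $H=\p_N\tilde q$. Then $\tau=0$ on $\p\Omega$ and $\ep^2\mu\lambda Z^\alpha\p_N\div u=\pi-\ep Z^\alpha H$. By Proposition \ref{p:temp}(i),
\[
p^{-1}D\pi-\cT^{-1}D\tau+\frac{\pi-\ep Z^\alpha H}{\ep^2\mu\lambda}=F_1,\qquad c_p\rho D\tau-D\pi-\kappa\Delta\tau=F_3,
\]
with $\|(F_1,F_3)\|\le C_E$. We multiply by $\pi$ and $\tau/\cT$ and use the energy \eqref{e}. This gives
\[
\|(\pi,\tau)\|^2_{L^\infty_tL^2}+\frac{\|\pi\|^2}{\ep^2\mu}\le C_0\Big(1+\frac{\|Z^\alpha H\|^2}\mu\Big).
\]
After multiplication by $\mu$ we get $\|Z^\alpha\p_Nq\|\le C_A$. So $\|\na q\|_{m-1}\le C_A$, and then $\|\na\cT\|_{m-1}\le C_A$ by Proposition \ref{p:temp}(ii). The other terms of $\cE_m$ were bounded in Proposition \ref{p:eps}.
\end{proof}

\section{$L^\infty_tL^2$ estimates}\label{s:mid}

In this section and the next one, we estimate conormal derivatives up to the order
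\[
K=k+\ell/4-\ell_1 .
\]
The integer $\ell_1$ increases a finite number of times, by amounts which depend neither on $m$ nor on $\ell$. At the end we take $\ell$ to be four times its final value, so that $K\ge k$ throughout.

We use four classes of functions.
\begin{itemize}
\item $f\in\cH$ if $\sup_t\|f(t)\|_{H^K_{co}}\le C_0$.
\item $f\in\cB$ if $|Z^\alpha f|\le C_0$ on $[0,T]\times\Omega$ for $|\alpha|\le K$.
\item $f\in\cG$ if $f\in\cB$ and $\na f\in\cH$.
\item $f\in\cS$ if $f$ is a polynomial without constant term in a bounded number of conormal derivatives of $\cW_1$, $\cW_2$ and the functions $a_i[u]$ of Lemma \ref{calc}(ii). Its coefficients are smooth bounded functions of $(x,p,\cT,\ep,\mu,\kappa)$.
\end{itemize}
These classes are stable under the $Z_i$. We have $\cB\cdot\cH\subset\cH$, and $\cG$ is an algebra. By \eqref{sob}, $f\in\cG$ as soon as $f,\na f\in\cH$.

By Lemma \ref{derived}, Proposition \ref{p:temp} and Lemma \ref{interp}(ii), every $f\in\cS$ satisfies
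\begin{equation}\label{small}
\|Z^\alpha f\|_{L^2\cap L^8([0,T]\times\Omega)}=o(1)\quad\text{for }|\alpha|\le K,\qquad\il f(0)\il_K\le C_0 .
\end{equation}

\begin{lem}\label{slow}
If $f\in\cS$ and $d^2\pt f\in\cS$, then $f\in\cH$. In particular, with $\zeta=\curl(\rho u)$,
\begin{equation}\label{slowlist}
\cT-1,\ \na\cT,\ \kappa\na^2\cT,\ \kappa\na^3\cT,\ \ep\mu\na^2u,\ \zeta\in\cH,\qquad\ep\cS\subset\cH .
\end{equation}
\end{lem}

\begin{proof}
Let $g=Z^\alpha f$, $|\alpha|\le K$. Since $Z_id=cd$, we have $d^2\pt g=cZ^{\le|\alpha|}(d^2\pt f)$. For $r=2$ and $r=8$, \eqref{small} gives
\[
\int d^2g^r(t)\le\int d^2g^r(0)+r\|g\|_{L^r_{t,x}}^{r-1}\|d^2\pt g\|_{L^r_{t,x}}\le C_0 .
\]
Since $d^{-1/4}\in L^{8/3}$ in the collar, $\|g\|_{L^2}\lesssim\|dg\|_{L^2}+\|d^{1/4}g\|_{L^8}$. Thus $f\in\cH$.

For \eqref{slowlist}, recall that $d\na=cZ$ and $d^2\na^2=cZ^{\le2}$. For the temperature we use $\pt\cT,\na\pt\cT\in\cS$. For the other terms we use $\pt(\ep f)=Z_0f$, $\pt(\ep\mu\na^2u)=\mu\na^2Z_0u$ and
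\[
\pt\zeta=-\curl\div(\rho u\otimes u)+\lambda_1\mu\Delta\omega .\qedhere
\]
\end{proof}

\begin{prop}\label{p:mid}
We have $U,\na U,\na\div u\in\cH$. In particular $U,\div u\in\cG$.
\end{prop}

\begin{proof}
By \eqref{slowlist}, the functions $p,\cT,\rho$ and their inverses belong to $\cG$. From \eqref{sys}, \eqref{pres} and \eqref{slowlist} we get
\begin{equation}\label{ell}
\na q+\rho Z_0u\in\cH,\qquad\omega+\rho^{-1}\na\rho\times u\in\cH,\qquad\div u+\frac{c_v}{c_pp}Z_0q=g,\quad g,\na g\in\cH .
\end{equation}
For the last claim, note that $\ep u\cdot\na q$, $\ep^2\mu Q$ and their gradients lie in $\ep\cS$. Also $\pt\na\rho\in\cS$, so the conormal derivatives of $\na\rho$ up to order $K$ are bounded by $C_0$ in $L^\infty_tL^8$.

Fix $t$. We show by induction on $n$ that
\[
\|(q,u)(t)\|_{H^n_{co}}+\|\na(q,u)(t)\|_{H^{n-1}_{co}}\le C_0 .
\]
The case $n=0$ is in Proposition \ref{p:time}. Assume the bound for some $n\le K$, and let $|\alpha|=n$. By H\"older's inequality and $H^1\subset L^{8/3}$,
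\[
\|Z^\alpha\omega\|_{L^2}\le C_0(1+\|Z^\alpha u\|_{L^{8/3}}),\qquad\|Z^\alpha u\|_{L^{8/3}}\lesssim\|Z^\alpha u\|_{L^2}^{5/8}\|Z^\alpha u\|_{H^1}^{3/8}.
\]
Together with \eqref{divcurl}, \eqref{ell} and Young's inequality, this yields
\[
\|\na Z^\alpha(q,u)\|_{L^2}\le C_0\big(1+\|Z_0Z^\alpha(q,u)\|_{L^2}\big).
\]
Now argue by downward induction on the number of factors $Z_0$, starting from the bound on $Z_0^{n+1}(q,u)$ in Proposition \ref{p:time}. This gives the claim for $n+1$. Finally $\na\div u\in\cH$ by \eqref{ell}.
\end{proof}

\section{$L^\infty_{t,x}$ estimates}\label{s:inf}

\begin{prop}\label{p:inf}
We have $\cA_k(T)\le C_0$.
\end{prop}

Away from $\p\Omega$ all derivatives are conormal, so Proposition \ref{p:mid} already gives the result there. From now on we work in the collar. We set
\[
P=\p_zp,\qquad\eta=\p_z\cT,\qquad\delta=\p_z\div u,\qquad W=(\omega,P,\eta).
\]
We write $\cG[W]$ for an affine function of $W$ with coefficients in $\cG$.

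\subsection{The boundary layer system}

\begin{lem}\label{layer}
There are $H\in\cG$, and $R$ with $zR\in\cH$, such that
\begin{equation}\label{L}
\begin{aligned}
D\eta&=-\frac1{c_v\rho}\big(p\delta-\kappa\p_z^2\eta\big)+\cG[W],&\qquad P&=\ep H+\ep^2\mu\lambda\delta,\\
DP&=-\frac1{c_v}\big(c_pp\delta-\kappa\p_z^2\eta\big)+\cG[W],&\zeta&=\rho\omega+\cG[P,\eta],\\
D\zeta&=\lambda_1\mu\p_z^2\omega+\cG[W,\delta]+\mu R.
\end{aligned}
\end{equation}
Moreover $\na u=\cG[\omega]$, and $D=\pt+\sum_ja_jX_j+a_0z\p_z$ with $a_0,\dots,a_J\in\cG$.
\end{lem}

\begin{proof}
We have $N\cdot\p_zu=\div u+cZu\in\cG$. Hence
\begin{equation}\label{gradu}
\p_iu=N_i\,\omega\times N+\cG .
\end{equation}
The $a_j$ with $j\ge1$ are of the form $cu$, and $a_0=u\cdot N/z=\int_0^1(N\cdot\p_zu)(y,sz)\,ds$. So all of them lie in $\cG$. It follows that $\ep Du$, $Dp$ and $D\cT$ lie in $\cG$. By \eqref{slowlist}, so do $\ep\mu\na u$ and $\kappa\na^2\cT$.

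Put $H=\p_z\tilde q$, which gives the identity for $P$. Since $N\cdot\curl\omega=cZ\omega$, \eqref{eff} shows that $H\in\cG$. The identity for $\zeta$ follows from $\na\rho=\cG[P,\eta]$.

The field $\omega\times N$ is tangent to the level sets of $z$. Therefore
\begin{equation}\label{tang}
(\omega\times N)\cdot\na f=\cG[\omega]\quad\text{and}\quad[\p_z,D]f=\cG[\omega,\p_zf]\qquad\text{for }f\in\cG .
\end{equation}

Next we show that the viscous heating is affine in $W$. We have $N\cdot\p_z^2u=\delta+cZ^{\le1}\na u$. The tangential part of the momentum equation gives $\ep\mu\Pi\p_z^2u\in\cG$. Hence $\ep\mu\p_z^2u=\ep\mu\delta N+\cG$. Since $(\cL u\,N)\cdot N\in\cG$, we obtain
\[
\ep^2\mu\p_zQ=2\ep^2\mu(\cL u\,N)\cdot\p_z^2u+\ep\na u\cdot\ep\mu\,cZ^{\le1}\na u=\cG[\ep^2\mu\delta,\omega]=\cG[W].
\]
Also $\kappa\p_z\Delta\cT=\kappa\p_z^2\eta+\cG$. Applying $\p_z$ to the third equation of \eqref{ns} and to \eqref{pres}, and using \eqref{tang}, we get the equations for $\eta$ and $P$.

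Finally, the curl of the momentum equation in conservative form is
\[
D\zeta+\sum_l\na u_l\times\p_l(\rho u)+\zeta\div u+\na\div u\times\rho u=\lambda_1\mu\Delta\omega .
\]
By \eqref{gradu} and \eqref{tang}, the sum over $l$ is $\cG[W]$. The next two terms are $\cG[W,\delta]$. We take $R=\lambda_1(\Delta-\p_z^2)\omega=c\p_z\omega+cZ^{\le2}\omega$.
\end{proof}

\subsection{Proof of Proposition \ref{p:inf}}

\emph{Freezing the coefficients.} Let $g^\flat(t,y)$ denote the trace of $g$ at $z=0$. By \eqref{sob},
\begin{equation}\label{freeze}
(g-g^\flat)f\in\cB\qquad\text{if }g\in\cG,\ f\in\cH .
\end{equation}
The functions $W,\zeta,\delta$ and $\kappa\p_z^2\eta$ lie in $\cH$. So in \eqref{L} we may replace each coefficient by its trace, including the coefficients of $D$, at the cost of errors in $\cB$.

Let $\chi(z)$ be supported in the collar and equal to $1$ near $z=0$. Its commutators with the operators in \eqref{L} are supported away from $z=0$, and also produce errors in $\cB$.

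\emph{The sine transform.} Put
\[
\hat f(t,y,\xi)=\xi\int_0^\infty\sin(\xi z)\,\chi f\,dz,\qquad\hat D=\pt+\sum_ja_j^\flat X_j-a_0^\flat\,\xi\p_\xi .
\]
Let $\hat Z^\alpha$ denote products of $Z_0$, the $X_j$ and $\xi\p_\xi$. Let $|f|_n$ be the maximum over $|\alpha|\le n$ of $\sup|\hat Z^\alpha f|$ on $[0,T]\times\p\Omega\times(0,\infty)$. We write $\cO$ for a function with $|\cO|_K\le C_0$, and $\cO[\,\cdot\,]$ for an affine function with such coefficients.

By Lemma \ref{sine}, functions in $\cB$ transform into $\cO$, and $\hat R=\xi^2\cO$. We have $\eta^\flat=0$, and $\omega^\flat=\cO$ by \eqref{trace} since $u\in\cB$. Set
\[
s_1=\kappa\xi^2\hat\eta,\qquad s_2=p^\flat\hat\delta .
\]
Then \eqref{L} becomes
\begin{gather}
\hat D\hat\eta=-\frac{s_1+s_2}{c_v\rho^\flat}+\cO[\hat W],\qquad\hat D\hat P=-\frac{s_1+c_ps_2}{c_v}+\cO[\hat W],\label{T1}\\
\hat D\hat\zeta+\frac{\lambda_1\mu\xi^2}{\rho^\flat}\big(\hat\zeta+\cO[\hat P,\hat\eta]\big)=\cO[\hat W,s_2],\qquad\hat\omega=\cO[\hat\zeta,\hat P,\hat\eta].\label{T2}
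\end{gather}
We have $s_2=p^\flat(\hat P-\ep\hat H)/(\ep^2\mu\lambda)$, with $\hat D(\ep\hat H)=\cO$ and $\hat Dp^\flat=(Dp)^\flat=\cO$. Therefore \eqref{T1} also gives
\begin{equation}\label{T3}
\begin{aligned}
\hat Ds_1+\frac{\kappa\xi^2}{c_v\rho^\flat}\big(s_1+s_2+\cO[\hat W]\big)&=\cO[s_1],\\
\hat Ds_2+\frac{c_pp^\flat}{c_v\lambda\ep^2\mu}\Big(s_2+\frac{s_1}{c_p}+\cO[\hat W]\Big)&=\cO[s_2].
\end{aligned}
\end{equation}

\emph{The relaxation estimate.} Suppose that $\hat Df+r(f-g)=h$, where $r\ge0$ and $|\hat Z^\alpha r|\le C_0r$ for $|\alpha|\le K$. Then, for $n\le K$,
\begin{equation}\label{relax}
|f|_n\le|f(0)|_n+|g|_n+C_0(|f|_{n-1}+|g|_{n-1})+T(|h|_n+C_0|f|_n),
\end{equation}
with $|\cdot|_{-1}=0$. For $n=0$, integrate along the characteristics of $\hat D$, which stay in $\p\Omega\times(0,\infty)$, and use $\int_0^tr\,e^{-\int_s^tr}ds\le1$. For $n\ge1$, apply $\hat Z^\alpha$. The term $[\hat Z^\alpha,r](f-g)$ is bounded by $C_0r(|f|_{n-1}+|g|_{n-1})$, and $[\hat Z^\alpha,\hat D]f$ is bounded by $C_0|f|_n$. Note that the coefficient of $|g|_n$ in \eqref{relax} is exactly $1$.

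\emph{Conclusion.} Let $\Phi_n=|(\hat W,\hat\zeta,s_1,s_2)|_n$. It is finite because the solution is smooth and $s_1$ is the transform of $-\kappa\p_z^2(\chi\eta)$. The corresponding norm at $t=0$ is at most $C_0$, by \eqref{low} and Lemma \ref{sine}.

Assume that $\Phi_{n-1}\le C_0$, which is void for $n=0$. We apply \eqref{relax} first to \eqref{T1}, with $r=0$, and then to \eqref{T2}. We get
\[
|(\hat W,\hat\zeta)|_n\le C_0(1+T\Phi_n).
\]
Applying it to \eqref{T3} now gives
\[
|s_1|_n\le|s_2|_n+C_0(1+T\Phi_n),\qquad|s_2|_n\le\frac{|s_1|_n}{c_p}+C_0(1+T\Phi_n).
\]
Since $c_p>1$, we conclude that $\Phi_n\le C_0(1+T\Phi_n)$. Hence $\Phi_n\le C_0$ for small $T$, and by induction this holds for all $n\le K$.

By Lemma \ref{sine}, $\chi W$ and $\chi\delta$ belong to $\cB$. Since $\na u=\cG[\omega]$ and $\p_zq=H+\ep\mu\lambda\delta$, we get $\na U,\na\div u\in\cB$. Together with Proposition \ref{p:mid} and Lemma \ref{derived}, this proves $\cA_k(T)\le C_0$.\qed

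\smallskip
Proposition \ref{apriori} follows from Propositions \ref{p:top} and \ref{p:inf}.

\section{Proof of Theorem \ref{thm1}}\label{s:thm1}

We use the standard local theory for fixed parameters, which we quote; see \cite{Ta} and \cite[Section 13]{Sun} for the construction of solutions.

\begin{thm}[Local existence for fixed $\ep,\mu,\kappa$]\label{local}
For admissible data, \eqref{ns}--\eqref{bc} has a unique maximal solution $U\in C^\infty([0,T^*);H^\infty(\Omega))$. If $T^*<\infty$, then $\|U(t)\|_{H^1\cap W^{1,\infty}}+\|(1/p,1/\cT)(t)\|_{L^\infty}$ is unbounded as $t\to T^*$.
\end{thm}

The continuation criterion is the usual persistence of regularity. Under such a bound, $u$ and $\cT$ solve uniformly parabolic problems with Lipschitz coefficients and sources in $L^2\cap L^\infty$. The higher order parabolic estimates, coupled with the transport equation for $\rho$, are then linear in the highest norm.

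\begin{proof}[Proof of Theorem \ref{thm1}]
Take $A=2\max(Y,C_1(Y))$, then $E=2C_2(Y,A)$, and then $T_0=T_*(Y,A,E)$. The functions $\cA_k$ and $\cE_m$ are continuous on $[0,T^*)$, with $\cA_k(0)\le Y$ and $\cE_m(0)=0$. By Proposition \ref{apriori} and continuity, $\cA_k(T)\le A/2$ and $\cE_m(T)\le E/2$ for all $T<\min(T^*,T_0)$. Theorem \ref{local} gives $T^*>T_0$, and \eqref{main} follows.

By \eqref{low}, the functions $\pt\cT$, $\na\pt\cT$ and $\kappa\na^3\cT$ are bounded in $\il\cdot\il_{k-2}$. So is $\ep\mu\na^2\omega$, by \eqref{second} and $\ep\mu\lambda_1\Delta\omega=\curl(\ep\rho Du)$. We apply the inequality
\[
\sqrt\nu\,\|\na g\|_{L^r}\lesssim\|g\|_{L^r}+\nu\|\na^2g\|_{L^r},\qquad r=2,\infty,\quad0<\nu\le1,
\]
to $Z^\alpha\na\cT$ with $\nu=\kappa$, and to $Z^\alpha\omega$ with $\nu=\ep\mu$. Since $\Delta u=\na\div u-\curl\omega$, \eqref{second} then gives \eqref{main2}.
\end{proof}

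\section{Proof of Theorem \ref{thm2}}\label{s:thm2}

The local decay of acoustic waves is the mechanism of \cite{MS,Al05}. We obtain it from the RAGE theorem, as Feireisl \cite{Fe} did for constant coefficients. Subsequences are extracted without further mention.

\emph{The density.} The $\rho^\ep$ are uniformly Lipschitz in $(t,x)$, so they converge locally uniformly to a Lipschitz function $\bar\rho$. By \eqref{sys} and \eqref{main2},
\[
D(c_p\ln\cT^\ep-\ln p^\ep)=O(\sqrt\kappa+\ep^2)\quad\text{in }L^\infty .
\]
As $u^\ep$ is bounded and $p^\ep\to1$ uniformly, it follows that $\rho^\ep\to1$ uniformly outside a fixed ball. So $\rho^\ep\to\bar\rho$ uniformly, and $\bar\rho=1$ outside this ball.

\emph{The pressure.} By \eqref{sys}, \eqref{pres} and \eqref{main2}, we have in $L^\infty_tL^2$
\begin{equation}\label{ac}
\frac{c_v}{c_p}Z_0q^\ep+\div u^\ep=O(\ep+\sqrt\kappa),\qquad\rho^\ep Z_0u^\ep+\na q^\ep=O(\sqrt\ep).
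\end{equation}
Fix $t<T_0$. Consider the operator
\[
\mathsf A(q,u)=-\Big(\frac{c_p}{c_v}\div u,\ \frac{\na q}{\bar\rho(t)}\Big),\qquad q\in H^1,\quad u,\div u\in L^2,\quad u\cdot\bn|_{\p\Omega}=0 .
\]
It is skew-adjoint for the norm $\int\frac{c_v}{c_p}q^2+\bar\rho(t)|u|^2$. Put $V^\ep=(q^\ep,u^\ep)$. By \eqref{ac} and Duhamel's formula, for each $L>0$,
\[
\sup_{0\le s\le L}\|V^\ep(t+\ep s)-e^{s\mathsf A}V^\ep(t)\|_{L^2}\to0 .
\]

The operator $\mathsf A$ has no nonzero eigenvalue. Indeed, the first component of an eigenfunction would be an $H^1$ solution of $\div(\bar\rho^{-1}\na q)+\sigma q=0$ with $\sigma>0$. It vanishes outside a ball by Rellich's theorem for the Helmholtz equation. It then vanishes everywhere, by unique continuation for elliptic equations with Lipschitz coefficients \cite{AKS}. On the kernel of $\mathsf A$ the first component is zero.

For $\psi\in C_c^\infty(\mathbb R^3)$, let $\mathsf KV$ be $\psi$ times the first component of $(1-\mathsf A)^{-1}V$. Then $\mathsf K$ is compact and vanishes on all eigenvectors of $\mathsf A$. For such an operator the RAGE theorem \cite[Theorem XI.115]{RS} states that
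\[
\sup_{\|V\|_{L^2}\le1}\frac1L\int_0^L\|\mathsf Ke^{s\mathsf A}V\|_{L^2}^2\,ds\to0\qquad\text{as }L\to\infty .
\]
Since $(1-\mathsf A)V^\ep(t)$ is bounded in $L^2$, the uniformly bounded functions
\[
g_L(t)=\limsup_{\ep\to0}\frac1L\int_0^L\|\psi q^\ep(t+\ep s)\|_{L^2}^2\,ds
\]
tend to $0$ pointwise as $L\to\infty$. By Fubini's theorem and Fatou's lemma, $\limsup\|\psi q^\ep\|^2\le\int_0^{T_0}g_L$. Hence $q^\ep\to0$ in $L^2_{loc}$.

\emph{The velocity.} Since $Z_0^2q^\ep$ is bounded, interpolation gives $Z_0q^\ep\to0$ in $L^2_{loc}$. By \eqref{ac}, we may assume that $\div u^\ep(t)\to0$ in $L^2_{loc}$ for almost every $t$.

For divergence free $\varphi\in C_c^\infty(\Omega)$, the function $t\mapsto\int\rho^\ep u^\ep\cdot\varphi$ is uniformly Lipschitz. By a diagonal argument and density, it converges for every $t$ and every divergence free tangent field $\varphi\in L^2$.

Thus, for almost every $t$, the difference $v'$ of two weak $H^1$ limit points of $u^\ep(t)$ is divergence free and tangent, and satisfies $\int\bar\rho|v'|^2=0$. So $u^\ep(t)$ converges weakly in $H^1$ and strongly in $L^2_{loc}$, to some $v(t)$. By dominated convergence, $u^\ep\to v$ in $L^2_{loc}([0,T_0]\times\overline\Omega)$. We can now pass to the limit in the weak forms of the mass and momentum equations.\qed

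\section{Appendix}

\begin{lem}[Conormal calculus]\label{calc}\
\begin{enumerate}
\item[(i)] We have $\na=N\p_N+cZ$, $d\na=cZ$, $[Z^\alpha,\na]=cZ^{\le|\alpha|-1}\na=c\na Z^{\le|\alpha|-1}$, and
\begin{equation}\label{second}
\na^2f=c\Delta f+cZ^{\le1}\na f,\qquad\na^2u=c\div\cL u+cZ^{\le1}\na u .
\end{equation}
The operators $Z^\alpha$ preserve the homogeneous Dirichlet and Neumann conditions.
\item[(ii)] If $v\cdot\bn=0$ on $\p\Omega$, then $v\cdot\na=\sum_{i\ge1}a_i[v]Z_i$, and
\[
\|Z^\alpha a_i[v]\|_{L^r}\lesssim\|Z^{\le|\alpha|}(v,\na v)\|_{L^r},\qquad1<r\le\infty .
\]
\item[(iii)] For $|\alpha|\le m$,
\begin{equation}\label{com}
\|[Z^\alpha,D]f\|\le C_A\|f\|_{|\alpha|}+C\min\big\{\il\na f\il_{[m/2]}\|u\|_{|\alpha|},\ \il f\il_{[m/2]+1}\|(u,\na u)\|_{|\alpha|}\big\}.
\end{equation}
For $|\alpha|\le k$ we also have $\il[Z^\alpha,D]f\il_0\le C_A\il f\il_{|\alpha|}$.
\item[(iv)] At each time,
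\begin{equation}\label{divcurl}
\|\na Z^\alpha u\|_{L^2}\lesssim\|Z^\alpha(\div u,\omega)\|_{L^2}+\|u\|_{H_{co}^{|\alpha|}}+\|\na u\|_{H_{co}^{|\alpha|-1}}.
\end{equation}
\item[(v)] At each time, with the last two bounds taken in the collar,
\begin{equation}\label{sob}
|f|\lesssim\|(f,\na f)\|_{H^2_{co}},\qquad\sqrt z\,|f|\lesssim\|f\|_{H^3_{co}},\qquad|f-f^\flat|\lesssim\sqrt z\,\|\na f\|_{H^2_{co}}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the collar, $\p_z$ commutes with $Z_0$ and the $X_j$, and $[\p_z,z\p_z]=\p_z$. The coefficient of $\p_z^2u$ in $\div\cL u$ is the invertible matrix $\lambda_1\mathrm{Id}+(\lambda_1+\lambda_2)N\otimes N$. The claims follow.

(ii) The only singular coefficient is $v\cdot N/z=\int_0^1\p_z(v\cdot N)(y,sz)\,ds$. This average commutes with the conormal fields and is bounded on $L^r$.

(iii) The bracket of two tangent fields is tangent. So $[Z^\alpha,D]$ is a sum of operators $u_\beta\cdot\na Z^\gamma$, where $|\beta|\ge1$, $|\beta|+|\gamma|=|\alpha|$, and $u_\beta=cZ^{\le|\beta|}u$ is tangent to $\p\Omega$. If $|\beta|\le m/2$, use (ii) with $r=\infty$. Otherwise put $u_\beta$ in $L^2$, either directly or after using (ii) with $r=2$. The last bound follows from (ii) with $r=\infty$.

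(iv) Apply the classical estimate $\|\na v\|_{L^2}\lesssim\|(\div v,\curl v,v)\|_{L^2}$ for tangent fields to the field $u^\alpha$ of \eqref{ualpha}.

(v) The embedding $H^2(\p\Omega)\subset L^\infty$ gives $\|f\|_{L^\infty_yL^2_z}\lesssim\|f\|_{H^2_{co}}$. The rest is one-dimensional. For the second bound use $zf^2=\int_0^z(f^2+2f\,z\p_zf)$.
\end{proof}

\begin{lem}[Interpolation]\label{interp}\
\begin{enumerate}
\item[(i)] If $\|f\|_n+\|f\|_{L^\infty_tL^2}+\|f(0)\|_{H^{n-1}_{co}}\le C_E$, then $\|f\|_{n-1}=o(1)$.
\item[(ii)] If $\il f\il_{k-2}+\|f\|_{m-2}+\il f(0)\il_{m-2}\le C_E$, then $Z^\alpha f=o(1)$ in $L^2\cap L^8([0,T]\times\Omega)$ for $|\alpha|<k-2+\ell/4$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $0<\vartheta\le1$ and each field $Z_i$,
\[
\|Z_ig\|\lesssim\vartheta^{-1}\|g\|+\vartheta\|Z_i^2g\|+\sqrt T\|Z_ig(0)\|_{L^2}.
\]
For $i\ge1$ this follows by integration by parts, with no boundary term. For $i=0$ and $\vartheta\ep\le T$, it is the usual interpolation inequality on intervals of length about $\vartheta\ep$. For $i=0$ and $\vartheta\ep>T$, integrate $Z_0^2g$ from $t=0$. Since $\|f\|\le\sqrt TC_E$, induction on $j$ gives $\|f\|_j=o(1)$ for $j\le n-1$.

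(ii) Let $r\ge2$ and $2/r=1/r'+1/r''$, and put $I=\|(g,Z_0g)(0)\|_{L^2\cap L^\infty}$. With space-time norms and $r',r''\ge2$,
\[
\|Z_ig\|_{L^r}^2\lesssim(\|g\|_{L^{r'}}+I)\big(\|(Z_ig,Z_i^2g)\|_{L^{r''}}+I\big).
\]
For $i\ge1$, integrate by parts in $\iint|Z_ig|^r$. For $i=0$, extend $g$ to $t<0$ by $\chi_0(t/\ep)\big(g(0)+\frac t\ep Z_0g(0)\big)$, where $\chi_0$ is a cut-off function equal to $1$ near $0$. Then use the scale invariant Gagliardo-Nirenberg inequality on the half-line $t<T$.

For $0\le j\le\ell$ set
\[
b_j=1+\il f(0)\il_{m-2}+\sum_{|\alpha|\le k-2+j}\|Z^\alpha f\|_{L^{2\ell/j}}.
\]
The inequality above, with H\"older's inequality for $|\alpha|=0$, gives $b_j^2\lesssim b_{j-1}b_{j+1}$. Hence $b_j\lesssim b_0^{1-j/\ell}b_\ell^{j/\ell}\le C_E$. For $j<\ell/4$ the exponent $2\ell/j$ exceeds $8$, and we interpolate with (i).
\end{proof}

\begin{lem}[Transport-diffusion equations]\label{parab}
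Let $0<\nu\lesssim1$, and fix the homogeneous Dirichlet or Neumann condition.
\begin{enumerate}
\item[(i)] The solution of $\cP_\nu f=F$ with this boundary condition satisfies
\[
\|(f,\sqrt\nu\,\na f)\|_{L^\infty_tL^2}+\|Df\|+\nu\|\na^2f\|\le C_A\big(\|F\|+\|(f,\sqrt\nu\,\na f)(0)\|_{L^2}\big).
\]
\item[(ii)] Let $\|h\|=1$, and let $\phi$ solve $-\rho D\phi-\nu\Delta\phi=h$, $\phi(T)=0$, with this boundary condition. Then
\begin{equation}\label{phi}
\|D\phi\|+\nu\|\na^2\phi\|+T^{-1/2}\big(\|\phi\|_{L^\infty_tL^2}+\sqrt\nu\|\na\phi\|\big)+T^{-1/4}\nu|\na^{\le1}\phi|_\p\le C_A .
\end{equation}
If $\cP_\nu f=DG+F+\nu L$, with no boundary condition imposed on $f$, then
\begin{multline}\label{dual}
\Big|\iint fh-\nu\iint L\phi-\nu\iint_{\p\Omega}(\phi\,\p_\bn f-f\p_\bn\phi)\Big|\\
\le C_A\big(\|G\|+\sqrt T\|F\|+\sqrt T\|(f,G)(0)\|_{L^2}\big).
\end{multline}
\end{enumerate}
\end{lem}

\begin{proof}
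(i) For fixed parameters the coefficients are smooth, so the solution exists in $H^1_tL^2\cap L^2_tH^2$, and it suffices to consider smooth $f$. Multiply by $Df$. There is no boundary term, because either $Df$ or $\p_\bn f$ vanishes on $\p\Omega$. We get
\[
\int\rho|Df|^2+\frac\nu2\frac d{dt}\int|\na f|^2\le\int FDf+C\nu\|\na u\|_{L^\infty}\int|\na f|^2 .
\]
Gronwall's lemma bounds $Df$ and $\sqrt\nu\,\na f$. The identity $\frac d{dt}\int\rho f^2=2\int\rho fDf$ bounds $f$. The equation and the $H^2$ estimate for the Laplacian bound $\nu\na^2f$.

(ii) Apply (i) backwards in time. The same identity gives $\|\phi\|_{L^\infty_tL^2}\le C_0\sqrt T\|D\phi\|$, and the trace inequality gives the boundary term in \eqref{phi}. By the conservation of mass and Green's formula,
\[
\iint fh=\iint\phi\,\cP_\nu f+\int(\rho f\phi)(0)+\nu\iint_{\p\Omega}(\phi\,\p_\bn f-f\p_\bn\phi).
\]
Finally $\iint\phi\,DG=-\iint G(D\phi+\phi\div u)-\int(G\phi)(0)$, and \eqref{dual} follows from \eqref{phi}.
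\end{proof}

\begin{lem}[Sine transform]\label{sine}
Let $f$ be smooth with compact support in $[0,\infty)$, and let $\mathcal Ff(\xi)=\xi\int_0^\infty\sin(\xi z)f(z)\,dz$. Then
\begin{gather*}
\mathcal F(z\p_zf)=-\xi\p_\xi\mathcal Ff,\qquad\mathcal F(\p_z^2f)=-\xi^2(\mathcal Ff-f(0)),\qquad|\mathcal Ff|\le\xi^2\|zf\|_{L^1},\\
\|\mathcal Ff\|_{L^\infty}\lesssim\sum_{j\le2}\|(z\p_z)^jf\|_{L^\infty},\qquad\|f\|_{L^\infty}\lesssim\sum_{j\le1}\|(\xi\p_\xi)^j\mathcal Ff\|_{L^\infty}.
\end{gather*}
\end{lem}

\begin{proof}
The first line follows by integration by parts and from $|\sin s|\le s$. For the second line write, for $z>0$,
\[
\mathcal Ff(\xi)=\int_0^\infty\sin s\;f(s/\xi)\,ds,\qquad f(z)=\frac2\pi\int_0^\infty\frac{\sin s}s\,\mathcal Ff(s/z)\,ds .
\]
The range $s\le1$ is bounded directly. On $s\ge1$, integrate by parts twice in the first integral and once in the second. The resulting integrands are bounded by $s^{-2}$ times the stated norms.
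\end{proof}

\end{document}
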